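\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bn}{{\bf n}}

\begin{document}
\title{Lower Bounds on 3D Spinodal Coarsening in the Inertial Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lower bound on the coarsening rate of a 3D binary fluid obeying the
Navier--Stokes and Cahn--Hilliard equations. Suppose, as in dynamical scaling,
that a fixed fraction of the interface stays sharp and carries a nonuniform
Laplace pressure, and that the kinetic energy is at most comparable to the
interfacial energy. Then the Reynolds number $\Rey=l\dot l$ diverges with the
reduced domain size $l$, however turbulent the flow. For interfaces of fixed
width, $\Rey\gtrsim\ln l$ and $l\gtrsim(t\ln t)^{1/2}$. This excludes the
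saturation of Re proposed by Grant and Elder, which simulations reaching
$\Rey\simeq350$ had left open. The bound rises to $t^{6/11}$ if the velocity
gradients have bounded flatness, and to Furukawa's $t^{2/3}$ if the fluid speed
is of order $\dot l$. With no scaling hypothesis, we also show that every smooth
nonequilibrium pattern released from rest attains $\Rey\sim l^{1/2}$.
\end{abstract}
\maketitle

After a deep quench, a symmetric 50/50 mixture of two incompressible fluids
forms a bicontinuous pattern of domains, which then grow under the action of
interfacial tension. Our subject is the last stage of this growth in three
dimensions. Scaling theories disagree about it
\cite{furukawa,grant,kendon,solis}, and simulations \cite{kdbc,long,gonzalez},
which reach only finite times, have not been able to settle the matter.

The tension $\sigma$, density $\rho$ and viscosity $\eta$ fix a length
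$L_0=\eta^2/\rho\sigma$ and a time $T_0=\eta^3/\rho\sigma^2$. In these units we
write the domain size $L$ and the time $T$ as $l$ and $t$. Siggia's viscous law
$l\sim t$ \cite{siggia} is expected to give way at large $t$ to Furukawa's
inertial law \cite{furukawa},
\begin{equation}
l\sim t^{2/3},\qquad
\Rey\equiv\frac{\rho}{\eta}L\frac{dL}{dT}=l\dot l\sim l^{1/2}.
\label{furu}
\end{equation}
Grant and Elder \cite{grant} objected that turbulence would remix the domains
before Re could become arbitrarily large. They concluded that ultimately
\begin{equation}
l\sim t^{\alpha},\qquad \alpha\le 1/2 . \label{ge}
\end{equation}

Kendon, Desplat, Bladon and Cates \cite{kdbc} observed Eq.~(\ref{furu}) up to
$\Rey\simeq350$, but left open whether Eq.~(\ref{ge}) takes over later. They
pointed out that if it did, a flow with one length scale and speed $v\sim\dot L$
could not balance the capillary force. That argument does not cover flows with
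several lengths, or with $v\gg\dot L$. Indeed, power counting in the force and
global energy balances admits a solution with $\alpha=1/2$ and $v\sim t^{-1/4}$,
which Kendon \cite{kendon} discarded on further heuristic grounds. Equation
(\ref{ge}) is still quoted as the asymptotic law \cite{liu}.

Here we prove an inequality, valid for every solution of the equations of
motion, which bounds Re from below in terms of the geometry of the interface. It
shows that Eq.~(\ref{ge}) is incompatible with a weak form of dynamical scaling,
whatever the structure of the velocity field. The idea is that a nonuniform
Laplace pressure creates vorticity at the interface. To carry this vorticity
into the bulk costs a fixed amount of enstrophy in each octave of distance from
the interface, and the number of octaves grows without limit.

We use the noiseless model simulated in Ref.~\cite{kdbc}, in a periodic box of
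arbitrary volume $V$. The free energy is
\begin{equation}
F=\int d{\bf r}\left\{\frac A4(\phi^2-1)^2+\frac\kappa2|\nabla\phi|^2\right\},
\end{equation}
so that $\sigma^2=8\kappa A/9$. With $\mu=\delta F/\delta\phi$ and
$\nabla\cdot{\bf v}=0$,
\begin{align}
(\partial_T+{\bf v}\cdot\nabla)\phi&=M\nabla^2\mu,\nonumber\\
\rho(\partial_T+{\bf v}\cdot\nabla){\bf v}
&=\eta\nabla^2{\bf v}-\nabla P-\kappa\nabla\cdot(\nabla\phi\nabla\phi).
\label{model}
\end{align}
The energy density $E=(F+\int\rho v^2/2)/V$ obeys
\begin{equation}
-\frac{dE}{dT}\ge\frac1V\int\left(\eta|\nabla{\bf v}|^2+M|\nabla\mu|^2\right),
\label{energy}
\end{equation}
with equality for smooth flows. By a solution we mean any finite-energy weak
solution satisfying Eq.~(\ref{energy}), and we ignore null sets of times. We
define $L=\sigma/E$. Our lower bounds on this length carry over to the usual
one, defined from the structure factor \cite{footS}.

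Fix a time $T$ and a number $0<\epsilon\le1$, and set $R=\epsilon L(T)$. We
examine the window from $T$ to $T+T_R$, where $T_R=(\rho R^3/\sigma)^{1/2}$.
From now on Re denotes the mean over this window,
$\rho\,\Delta(L^2)/2\eta T_R$. Measure position $\bx$ in units of $R$, and
elapsed time $\tau$ in units of $T_R$. Then Eq.~(\ref{model}) becomes
\begin{align}
\partial_\tau\phi+\nabla\cdot(\bu\phi+{\bf J})&=0,\label{phi}\\
\partial_\tau\bu+\nabla\cdot(\bu\bu+\Sigma)+\nabla P&=\nu\nabla^2\bu .
\label{ns}
\end{align}
Here $\bu$ and ${\bf J}$ are the velocity and the diffusive flux in units of
$R/T_R$, $\Sigma=(\kappa/\sigma R)\nabla\phi\nabla\phi$ is the capillary stress,
and $\nu^2=L_0/R$. The physical dissipation density is $\eta\sigma w/\rho R^3$,
where
\begin{equation}
w=|\nabla\bu|^2+|{\bf J}|^2/m^2,\qquad m=\sqrt{M\eta}/R .
\end{equation}
Since $L$ is nondecreasing, $\Delta(L^2)\ge2L(T)^3|\Delta E|/\sigma$. Writing
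$\langle\cdot\rangle$ for the average over box and window, we therefore have
\begin{equation}
\langle w\rangle\le\epsilon^3\,\Rey,\qquad
\langle|\bu|^2+|\Sigma|\rangle\le2\epsilon . \label{budget}
\end{equation}

A {\em cell} is a ball of radius $2R$ in the box, observed throughout the
window. In the new units we write it as $B=\{|\bx|<2\}$, $0<\tau<1$. We need two
properties of a cell, both determined by $\phi$ alone.

The first is sharpness. Call $\Gamma$ a {\em sheet} if, in some Cartesian axes,
it is a graph $z=Z(x,y)$ with Lipschitz constant at most $1$. Let $\chi=\pm1$ on
its two sides, and let $\delta(\bx)$ be the distance to it. A cell is
{\em $\gamma$-sharp} if there are sheets $\Gamma(\tau)$ such that
\begin{equation}
\sup_\tau\int_B(\phi-\chi)^2\le\gamma,\qquad
\iint_B|\Sigma|\,\delta\le\gamma . \label{sharp}
\end{equation}
(Double integrals are over space and $0<\tau<1$.) The sheets need not have
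bounded curvature, and need only be measurable in $\tau$. A smooth interface
with an equilibrium profile of width $\xi$ has $\gamma\sim\xi/R$. Fine
corrugations, a thin remixed layer or a dilute mist of droplets are all allowed,
and merely increase $\gamma$.

The second is the {\em drive},
\begin{equation}
Q=\sup_{\ba}\iint\Sigma:\nabla(\nabla\times\ba). \label{drive}
\end{equation}
The supremum is over smooth fields $\ba$ supported in $|\bx|<1$, $0<\tau<1$,
whose space-time derivatives of orders $0$ to $3$ are bounded by $1$. Thus $Q$
measures the part of the capillary force which no pressure can balance. For a
thin smooth interface with normal $\bn$ and curvature $H=\nabla\cdot\bn$, the
stress is $\bn\bn$ times the area measure, and Stokes' theorem gives
\begin{equation}
\int_\Gamma\bn\bn:\nabla(\nabla\times\ba)
=\int_\Gamma\ba\cdot(\bn\times\nabla H). \label{laplace}
\end{equation}
The drive then vanishes only if the Laplace pressure is uniform along the
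interface.

{\em Theorem 1.} There is an absolute constant $c>0$ with the following
property. Let $\max(L_0,\sqrt{M\eta})/R\le\gamma\le1$. If a solution contains
$fV/R^3$ disjoint $\gamma$-sharp cells, each with $Q\ge q$, then
\begin{equation}
\epsilon^3\,\Rey\ \ge\ c\,fq\,\ln(1/\gamma)-3 . \label{main}
\end{equation}

To apply this to a quench we use the following form of the dynamical scaling
hypothesis:

(S) {\em For some fixed $\epsilon$, the numbers $f$ and $q$ can be kept bounded
away from zero as $l$ grows, while $\gamma\to0$.}

As usual, the box is taken large before the time; no constant in our bounds
depends on $V$. Hypothesis (S) says that a finite fraction of the interface is
sharp on the scale $L$ and exerts an unbalanced force density of order
$\sigma/L^2$, which is the starting point of
Refs.~\cite{siggia,furukawa,kendon}. Because $L$ is defined from the total
energy, it also presumes that the kinetic energy is at most comparable to $F$.
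This holds in both of the rival scenarios, Eqs.~(\ref{furu}) and (\ref{ge}). A
patch of interface must survive for one window, during which fluid moving at the
rms speed travels at most $\sqrt{2\epsilon}\,R$. Nothing is assumed about the
rest of the interface, including the necks where reconnection occurs.

Under (S), Eq.~(\ref{main}) gives $\Rey\to\infty$, however slowly $\gamma$
decreases. Hence $l/t^{1/2}\to\infty$, and Eq.~(\ref{ge}) is false. If $\gamma$
falls as any power of $l$ (fixed interfacial width gives $\gamma\propto1/l$),
then at late times \cite{footint}
\begin{equation}
\Rey\gtrsim\ln l,\qquad l\gtrsim(t\ln t)^{1/2}. \label{log}
\end{equation}
Here and below, $\gtrsim$ is an inequality up to a constant factor independent
of $t$ and $V$. Table~\ref{tab} lists the stronger bounds which follow from
further information about the flow.

\begin{table}[b]
\caption{Lower bounds, up to constant factors, under hypothesis (S) with
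$\gamma\propto1/l$. The normalized moment $\Phi_p$ is defined in
Eq.~(\ref{flat}).\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lcc}
Further assumption & Re & $l$\\ \hline
none & $\ln l$ & $(t\ln t)^{1/2}$\\
$\Phi_4$ bounded & $l^{1/6}$ & $t^{6/11}$\\
$\Phi_p$ bounded, $p>2$ & $l^{(p-2)/3p}$ & $t^{3p/(5p+2)}$\\
$v_{\rm rms}\lesssim\dot L$ & $l^{1/2}$ & $t^{2/3}$
\end{tabular}
\end{ruledtabular}
\end{table}

It is useful to set these statements beside earlier work before proving them.
The rigorous coarsening bounds of Kohn and Otto \cite{kohn}, and their
extensions to viscous mixtures \cite{brenier}, point the other way: they limit
how fast domains can grow. They need no scaling hypothesis, whereas a lower
bound must have one, since flat lamellae never coarsen. Solis and Olvera de la
Cruz \cite{solis} argued, from the linear damping of capillary waves in a
viscous layer at the interface, that $\alpha=4/7$. We share with them the idea
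of locating dissipation near the interface, and with Kendon \cite{kendon} the
use of energy balance. Their exponents, $4/7$ and $2/3$, rest on laminar and on
Kolmogorov pictures of the flow respectively, and both obey Eq.~(\ref{log}). We
know of no earlier proof of a lower bound in the inertial regime.

Several of our tools are also borrowed. The creation of vorticity at interfaces
is described in Ref.~\cite{terrington}. Test fields confined to a thin layer go
back to Kato's work on rigid walls, where the divergence of enstrophy at small
viscosity has also been studied \cite{kato}. The coarse-graining estimates are
of the type introduced in Refs.~\cite{diperna,cet}, and the sum over octaves is
a standard maximal function argument \cite{stein}. We combine these by building
the test field from $\phi$ itself, so that it follows an interface whose motion
is unknown.

{\em Proof of Theorem 1.} Consider one $\gamma$-sharp cell, and put
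\begin{equation}
W=\iint_Bw,\qquad e=\iint_B\left(|\bu|^2+|\Sigma|\right).
\end{equation}
Note that $\nu^2\le\gamma$ and $m\le\gamma$. We write $C$ for absolute constants.
Fix a smooth, radial, nonnegative kernel $\zeta$ of unit integral, supported in
the unit ball, and let $\zeta_r=r^{-3}\zeta(\bx/r)$. For a small absolute
constant $\theta$, chosen below, take any $r$ with
\begin{equation}
\gamma^{1/3}/\theta\le r\le1/4 . \label{range}
\end{equation}
A tilde denotes convolution with $\zeta_r$, and an overbar convolution with
$\zeta_{\theta r}$. Brackets $[\,\cdot\,]_r$ denote the plain average over the
ball of radius $r$ about $\bx$. For $|\bx|<1$ this ball lies in $B$.

We first construct a cutoff that moves with the interface. For $|\bx|<1$,
Eqs.~(\ref{sharp}) and (\ref{range}) give $[(\phi-\chi)^2]_r\le\theta^3$. Hence
$[\phi^2]_r\le4$ and $|\tilde\phi-\tilde\chi|\le C\theta^{3/2}$. Where
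$\delta\ge r$ we have $|\tilde\chi|=1$. At a point of $\Gamma$, the two vertical
cones of half-angle $45^\circ$ lie on opposite sides of $\Gamma$, so their
contributions to $\tilde\chi$ cancel. The remaining directions have weight
$1/\sqrt2$. Since $|\nabla\tilde\chi|\le C/r$, it follows that
$|\tilde\chi|\le1/\sqrt2+C\theta$ where $\delta\le2\theta r$. The constants so
far depend only on $\zeta$. We can thus fix $\theta<1/2$ so that
$|\tilde\phi|\le0.8$ where $\delta\le2\theta r$, and $|\tilde\phi|\ge0.9$ where
$\delta\ge r$.

Let $G$ be a fixed smooth function, equal to $1$ on $[-0.8,0.8]$ and to $0$
outside $(-0.9,0.9)$. For $\ba$ as in Eq.~(\ref{drive}), set
\begin{equation}
\bm\psi=G(\tilde\phi)\,\ba .
\end{equation}
Then $\bm\psi=\ba$ where $\delta\le2\theta r$. Also $\bm\psi$ and its
derivatives vanish outside the layer $S_r=\{|\bx|<1,\ \delta<r\}$. The vertical
distance to $\Gamma$ is at most $\sqrt2\,\delta$, so $S_r$ has volume at most
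$Cr$. Finally, since $[\phi^2]_r\le4$, all second spatial derivatives of
$\bm\psi$ are bounded by $C/r^2$.

Next we estimate the coarse-grained flow. Define
\begin{equation}
b=\big[|\nabla\bu|^{6/5}\big]_r^{5/6},\qquad j=\big[|{\bf J}|^2\big]_r^{1/2}.
\end{equation}
The Sobolev--Poincar\'e inequality in three dimensions states that the rms
deviation of $\bu$ from its mean over a ball of radius $r$ is at most $Crb$.
Therefore $[|\bu-\bar\bu(\bx)|^2]_r\le Cr^2b^2$. For the velocity gradient and
the subgrid stress $\Pi=\overline{\bu\bu}-\bar\bu\bar\bu$, neither of which
changes when a constant is subtracted from $\bu$, this gives
\begin{equation}
|\nabla\bar\bu|\le Cb,\qquad|\Pi|\le Cr^2b^2 . \label{cg}
\end{equation}
Let $D=\partial_\tau+\bar\bu\cdot\nabla$. By Eq.~(\ref{phi}),
\begin{multline}
D\tilde\phi(\bx)=-\int d\bx'\,\nabla\zeta_r(\bx-\bx')\\
\cdot\big\{(\bu(\bx')-\bar\bu(\bx))\,\phi(\bx')+{\bf J}(\bx')\big\}.
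\end{multline}
The Cauchy--Schwarz inequality bounds this by $C(b+j/r)$, so that
\begin{equation}
|D\bm\psi|\le C\,(b+j/r+|\bar\bu|+1). \label{dpsi}
\end{equation}

Now convolve Eq.~(\ref{ns}) with $\zeta_{\theta r}$, take the curl, multiply by
$\bm\psi$ and integrate by parts. This is legitimate for weak solutions, because
the convolved fields are smooth in space and absolutely continuous in time. With
$\bm\omega=\nabla\times\bar\bu$ we obtain
\begin{multline}
\iint\bar\Sigma:\nabla(\nabla\times\bm\psi)
=-\iint\big\{\bm\omega\cdot D\bm\psi
+\bm\psi\cdot(\bm\omega\cdot\nabla)\bar\bu\\
+\nu\,\bm\omega\cdot\nabla^2\bm\psi+\Pi:\nabla(\nabla\times\bm\psi)\big\}.
\label{vort}
\end{multline}

The integrand on the right vanishes outside $S_r$. By Eqs.~(\ref{cg}) and
(\ref{dpsi}) its magnitude is at most $Cb\,(b+j/r+|\bar\bu|+1+\nu/r^2)$, and
hence at most
\begin{equation}
C\left(b^2+j^2/r^2+|\bar\bu|^2+1+\nu^2/r^4\right).
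\end{equation}
Call the integral of the first term $I(r)=\iint_{S_r}b^2$. The second
contributes at most $m^2W/r^2\le rW$. The last two contribute at most
$C(r+\gamma/r^3)$. For the third, Jensen's inequality bounds
$\int_{S_r}|\bar\bu|^2$ by the integral of $|\bu|^2$ over
$\{|\bx|<3/2,\ \delta<2r\}$. A vertical chord of $B$ that meets this set does so
in a length at most $Cr$. The chord has length between $2$ and $4$, so along it
$\sup|\bu|^2\le C\int(|\bu|^2+|\partial_z\bu|^2)\,dz$. The third term therefore
contributes at most $Cr(W+e)$.

The left side of Eq.~(\ref{vort}) equals
$\iint\Sigma:\nabla(\nabla\times\bar{\bm\psi})$. Write
\begin{equation}
\bar{\bm\psi}=\ba+(\bar\ba-\ba)+\overline{(\bm\psi-\ba)} .
\end{equation}
All three terms are supported in $B$. The second derivatives of the middle term
are at most $Cr$, so it contributes at most $Cre$. The last term vanishes where
$\delta<\theta r$, so its second derivatives are at most $C\delta/r^3$. By
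Eq.~(\ref{sharp}) it contributes at most $C\gamma/r^3$. Taking the supremum over
$\ba$, we find for every $r$ in the range (\ref{range}) that
\begin{equation}
Q\le C\left\{I(r)+r\,(W+e+1)+\gamma/r^3\right\}. \label{one}
\end{equation}

We must still show that the same dissipation cannot serve for many different
$r$, even though the layers $S_r$ are nested. Fix $\tau$. Let
$h=|\nabla\bu|^{6/5}$ in $B$ and $h=0$ elsewhere, and let $h^*(\bx)$ be the
supremum of the averages of $h$ over balls centered at $\bx$. The ball of radius
$6r$ about $\bx+5r\hat{\bf z}$ contains the ball of radius $r$ about $\bx$.
Hence
\begin{equation}
b(\bx)^2\le6^5\,h^*(\bx+5r\hat{\bf z})^{5/3}.
\end{equation}
The shifted layer $S_r+5r\hat{\bf z}$ lies at heights between $3.5r$ and $6.5r$
above $\Gamma$. For $r=\frac14,\frac18,\ldots$ these shifted layers are
disjoint. The Hardy--Littlewood maximal theorem \cite{stein} states that
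$\int(h^*)^{5/3}\le C\int h^{5/3}$, and here
$\int h^{5/3}=\int_B|\nabla\bu|^2$. Integrating over $\tau$ gives
\begin{equation}
\sum_{r=1/4,\,1/8,\ldots}I(r)\le CW . \label{sum}
\end{equation}

Sum Eq.~(\ref{one}) over the $N$ powers of two in the range (\ref{range}). Both
$\sum r$ and $\sum\gamma/r^3$ are bounded geometric series, so
$NQ\le C(W+e+1)$. Now $N\ge\frac13\log_2(1/\gamma)-C$, and $Q\le Ce$ directly
from Eq.~(\ref{drive}). Thus, even if $N=0$,
\begin{equation}
Q\,\ln(1/\gamma)\le C\,(W+e+1). \label{local}
\end{equation}
Add this over the disjoint cells and multiply by $R^3/V$. By
Eq.~(\ref{budget}), $fq\ln(1/\gamma)\le C(\epsilon^3\Rey+2\epsilon+f)$.
Disjointness implies $f<1$, and Eq.~(\ref{main}) follows.\hfill$\square$

The logarithm arises because we allow the velocity gradients to concentrate
arbitrarily strongly near the interface. If they do not, we gain a power. For
$p>2$ define
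\begin{equation}
\Phi_p=\langle|\nabla\bu|^p\rangle^{2/p}/\langle|\nabla\bu|^2\rangle\ge1,
\label{flat}
\end{equation}
so that $\Phi_4^2$ is the flatness. Since $b^p\le[|\nabla\bu|^p]_r$, H\"older's
inequality gives $I(r)\le Cr^{1-2/p}(\iint_B|\nabla\bu|^p)^{2/p}$. Insert this
in Eq.~(\ref{one}) and add over cells, using H\"older's inequality again. As
$r\le r^{1-2/p}\Phi_p$, the result is
\begin{equation}
fq\le C\left\{r^{1-2/p}\,\Phi_p\langle w\rangle+r+\gamma/r^3\right\}.
\end{equation}
Under (S), take $r$ to be a sufficiently large fixed multiple of $\gamma^{1/3}$.
At late times the last two terms then account for less than $fq/2$. With
$\gamma\propto1/l$ and Eq.~(\ref{budget}), we obtain
\begin{equation}
\Phi_p\,\Rey\gtrsim l^{(p-2)/3p}. \label{moment}
\end{equation}
Bounded flatness therefore implies $l\gtrsim t^{6/11}$ \cite{footint}. If every
$\Phi_p$ is bounded, any growth exponent obeys $\alpha\ge3/5$. Even a flatness
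growing as an arbitrary power of Re forces $\alpha$ strictly above $1/2$.

The Reynolds number formed from the actual fluid speed can be determined more
precisely. Multiplying Eq.~(\ref{ns}) by $\nabla\times\ba$, with no cutoff, and
integrating by parts gives $Q\le C\iint_B(|\bu|+|\bu|^2)$. Adding over cells,
and using $\langle|\bu|^2\rangle\le2$, we find
$fq\le C\langle|\bu|^2\rangle^{1/2}$. Together with Eq.~(\ref{budget}) this
reads
\begin{equation}
\frac{fq}{C}\,l^{1/2}\le\frac{\rho\,v_{\rm rms}L}{\eta}\le(2l)^{1/2}.
\label{vrms}
\end{equation}
Under (S) this Reynolds number has exactly Furukawa's scaling. If in addition
$v_{\rm rms}\lesssim\Delta L/T_R$, which is the usual identification of $v$ with
$\dot L$, then $\Rey\gtrsim l^{1/2}$ and $l\gtrsim t^{2/3}$ \cite{footint}. This
makes rigorous the force-balance objection of Ref.~\cite{kdbc}, and extends it
to flows with any number of length scales.

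Lastly we consider what can be said without (S). Each inertial run of
Ref.~\cite{kdbc} began its hydrodynamic growth with $L\gg L_0$ and followed it
over a modest factor in $L$. A similar protocol can be analyzed for arbitrarily
large $L/L_0$. We now let $R$ be the side of the box, and use the units of
Eqs.~(\ref{phi}) and (\ref{ns}), with $F$ in units of $\sigma R^2$. We measure
domain size by the interfacial energy alone, $L_F=R/F$.

Let $\Gamma_0$ be a smooth closed surface, of area $|\Gamma_0|$, dividing the
unit periodic box into regions $\chi_0=\pm1$. Suppose that $H$ is not constant
on some component of $\Gamma_0$. Start from $\bu=0$, with the equilibrium
profile across $\Gamma_0$. All that we need of this profile is that
$\phi\to\chi_0$ in mean square, and $F(0)\to|\Gamma_0|$, as $R\to\infty$ at
fixed material parameters.

{\em Theorem 2.} There are positive constants $\tau_1,c_1,c_2$, depending only
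on $\Gamma_0$, such that for all large $R$ and every solution, the mean of
$(\rho/\eta)L_F\,dL_F/dT$ over $0<\tau<\tau_1$ lies between $c_1(R/L_0)^{1/2}$
and $c_2(R/L_0)^{1/2}$.

{\em Proof.} We use a relative energy of the kind employed in
Ref.~\cite{fischer}. Constants may now depend on $\Gamma_0$, and $o(1)$ refers
to $R\to\infty$, uniformly for $\tau\le1$. With $\lambda=\kappa/\sigma R$, put
\begin{equation}
{\bf X}=\lambda^{1/2}\nabla\phi,\quad
Y=\frac{3(1-\phi^2)}{4\lambda^{1/2}},\quad
\Psi=\frac{3\phi-\phi^3}{4}.
\end{equation}
Then $F=\frac12\int(|{\bf X}|^2+Y^2)$, $\Sigma={\bf X}{\bf X}$ and
$\nabla\Psi=Y{\bf X}$. Equation (\ref{energy}) becomes
\begin{equation}
\frac12\int|\bu|^2+F(\tau)+\nu\int_0^\tau\!\!\int w\le F(0). \label{en2}
\end{equation}
So $\bu$, $\phi$, ${\bf X}$ and $Y$ are bounded in mean square. Moreover
$\iint|{\bf J}|^2\le m^2F(0)/\nu\to0$ and
$\int|\Psi-\phi/2|=\frac14\int|\phi(1-\phi^2)|\to0$. For any fixed smooth vector
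field ${\bf g}$, an integration by parts and Eq.~(\ref{phi}) therefore give
\begin{equation}
\int{\bf g}\cdot\nabla\Psi=\int_{\Gamma_0}{\bf g}\cdot\bn+O(\tau)+o(1),
\label{freeze}
\end{equation}
where $\bn$ points into the region $\chi_0=1$.

Extend $\bn$ smoothly to the box with $|\bn|\le1$. Then
$F-\int\bn\cdot\nabla\Psi\ge\frac12\int|{\bf X}-Y\bn|^2$. Taking ${\bf g}=\bn$
in Eq.~(\ref{freeze}) shows that $F(\tau)\ge|\Gamma_0|-C\tau-o(1)$. With
Eq.~(\ref{en2}) it also shows that
\begin{equation}
\int\left(|\bu|^2+|{\bf X}-Y\bn|^2\right)\le C\tau+o(1).
\end{equation}
Since $\Sigma-\bn\nabla\Psi=({\bf X}-Y\bn){\bf X}$, it follows that
$\int|\Sigma-\bn\nabla\Psi|\le C\tau^{1/2}+o(1)$. By Eq.~(\ref{laplace}) there
is a smooth solenoidal field ${\bf y}$ with
$q_0=\int_{\Gamma_0}\bn\bn:\nabla{\bf y}>0$. Equations (\ref{ns}) and
(\ref{freeze}) now yield
\begin{align}
\frac{d}{d\tau}\int\bu\cdot{\bf y}
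&=\int(\Sigma+\bu\bu):\nabla{\bf y}+\nu\int\bu\cdot\nabla^2{\bf y}\nonumber\\
&=q_0+O(\tau^{1/2})+o(1).
\end{align}
Choose $\tau_1$ so that, for $\tau\le\tau_1$ and large $R$, this exceeds $q_0/2$
and $F\ge|\Gamma_0|/2$. At time $\tau_1$ the kinetic energy is then at least
$q_0^2\tau_1^2/(8\int|{\bf y}|^2)$. By Eq.~(\ref{en2}), $F$ has fallen by at
least this amount. Thus $\Delta(F^{-2})$ lies between two positive constants.
The mean Reynolds number is $\Delta(F^{-2})/2\nu\tau_1$, and
$1/\nu=(R/L_0)^{1/2}$.\hfill$\square$

In conclusion, the equations of a binary fluid place no ceiling on the Reynolds
number of coarsening. Patterns released from rest attain Furukawa's value
$\Rey\sim l^{1/2}$ at arbitrarily large $l$, over a fixed fraction of a
capillary time. In sustained coarsening, Re must diverge whenever the interface
obeys the scaling hypothesis (S). The limiting value which Ref.~\cite{kdbc}
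placed above the estimate of Grant and Elder therefore does not exist, unless
(S) itself fails. We have not derived (S) from random initial conditions. Nor
have we proved the full $t^{2/3}$ law from (S) alone, which would require the
dissipation to remain finite, in capillary units, as the viscosity vanishes. Our
constants are not optimized, so the bounds concern the asymptote rather than the
range accessible to present simulations.

\begin{thebibliography}{99}
\bibitem{footint} Suppose that $\Rey\gtrsim l^\beta$ in all late windows, with
$0\le\beta\le1/2$. A window has reduced duration $(\epsilon l)^{3/2}$, and $l$
is nondecreasing. So either $l(t)\ge(t/4)^{2/3}$, or consecutive windows
contained in $[t/2,t]$ cover at least half of that interval. In the second case
$l(t)^2\gtrsim t\,l(t/2)^\beta$. Induction over octaves of $t$ gives
$l\gtrsim t^{1/(2-\beta)}$. If $\Rey\gtrsim\ln l$, use $\beta=0$ first, and then
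$l(t)^2\gtrsim t\ln l(t/2)$. The same argument shows that $\Rey\to\infty$
implies $l^2/t\to\infty$.
\end{thebibliography}

\end{document}
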